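\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{q}{}
\def\e{\varepsilon}
\def\E{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\def\len{\operatorname{len}}
\def\val{\operatorname{val}}
\def\prof{\operatorname{prof}}
\def\cT{\mathcal T}
\def\cS{\mathcal S}
\def\cL{\mathcal L}

\begin{document}
\title{Traveling in arbitrarily embedded random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ points anywhere in a Euclidean space of fixed dimension, or in a metric space of bounded doubling dimension, and make each pair traversable independently with probability $p$. We give a polynomial time algorithm which, for every $p$ above the Hamiltonicity threshold, finds with high probability a Traveling Salesperson tour of asymptotically minimum length. This answers a question of Frieze and Pegden. We also show that when $p\to0$, the shortest tour asymptotically exceeds the shortest 2-factor by at most twice the length of a minimum spanning tree of the points.
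\end{abstract}
\maketitle

\section{Introduction}
The theorems of Arora \cite{Ar} and Mitchell \cite{Mit} give a polynomial time approximation scheme for the shortest tour through $n$ points in the plane, and Arora's scheme works in any fixed dimension. Bartal, Gottlieb and Krauthgamer \cite{BGK} extended this to metric spaces of \emph{doubling dimension} at most $d$, in which every ball is covered by $2^d$ balls of half its radius. All of these schemes use the freedom to take shortcuts. If only the edges of a prescribed graph may be used, it is NP-complete to decide whether there is a tour at all.

We study the case where the prescribed graph is random. Let $V$ be an $n$-point metric space, and let $G$ contain each pair of points independently with probability $p=p(n)$. Let $T=T(G)$ be the minimum length of a Hamilton cycle of $G$. By Koml\'os and Szemer\'edi \cite{KS}, such a cycle exists a.a.s.\footnote{That is, with probability tending to 1 as $n\to\infty$.} exactly when
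\begin{equation}\label{thr}
np-\log n-\log\log n\to\infty .
\end{equation}

Frieze and Pegden \cite{FP} studied $T$ when $V$ consists of uniformly random points in a cube. They found its order of magnitude for $p\ge K\log n/n$. For constant $p$ they proved an analogue of the Beardwood-Halton-Hammersley theorem \cite{BHH}, and showed that a version of Karp's partitioning algorithm \cite{K} is asymptotically optimal. Their last question asks whether the methods of Arora and Mitchell can cope with the missing edges when the points are \emph{arbitrary}. We know of no published approximation scheme for this problem with $p<1$. We give one for the whole range \eqref{thr}.

\begin{theorem}\label{main}
For every $d$ and $\e>0$ there is a randomized polynomial time algorithm with the following property. Suppose that \eqref{thr} holds and $n$ is sufficiently large, and let $V$ be any $n$-point metric space of doubling dimension at most $d$. Given $V$, $p$ and $G$, the algorithm returns, with probability at least $1-\e$, a Hamilton cycle of $G$ of length at most $(1+\e)T(G)$.
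\end{theorem}

\begin{corollary}\label{cor}
For every $d$ there is a randomized polynomial time algorithm which, under the same assumptions, a.a.s. finds a Hamilton cycle of $G$ of length $(1+o(1))T(G)$.
\end{corollary}

The probability is over $G$ and the choices of the algorithm. Distances are rational, and we allow exact sampling of, and arithmetic with, random real numbers.

The proof also gives a structural result. Let $TF(G)$ be the minimum length of a 2-factor of $G$, and let $M$ be the length of a minimum spanning tree of the complete graph on $V$.

\begin{theorem}\label{factor}
If $V$ has bounded doubling dimension, $p\to0$ and \eqref{thr} holds, then
\[
TF(G)\le T(G)\le(1+o(1))\,(TF(G)+2M)\qquad a.a.s.
\]
\end{theorem}

In particular $T\sim TF$ whenever $M=o(T)$. Frieze \cite{F} proved $T\sim TF$ for independent uniform edge lengths, following Karp's work \cite{K2} on the directed problem. For random points and $p=1$ this relation is false \cite{FP2}.

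An example shows what changes when the points are arbitrary. Take two tiny, distant clusters of $n/2$ points each, and let $np=\frac32\log n$. Then $n^{1/4+o(1)}$ vertices have fewer than two neighbors in their own cluster, and each of them forces a long edge. Changing $p$ by a constant factor changes their number by a power of $n$. So we cannot hold back a constant fraction of the edges for patching, and a constant-factor estimate of the local density is not accurate enough.

Instead we allow a tour to use a missing edge $uv$ at a \emph{penalty} $\rho(u)+\rho(v)$. Section \ref{price} defines the penalties. Section \ref{repair} shows that they pay for the repair of an arbitrary tour. Section \ref{pen} approximates the penalized problem. For $p$ bounded below, it reduces to an ordinary tour problem in a new doubling metric. For small $p$, a linear program handles the crowded parts of $V$, and a switching argument shows that its solution has few cycles.

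We borrow two ideas. The repair uses the rotations of P\'osa \cite{Po}, together with an adaptation of the unbroken-segment argument of Hefetz, Krivelevich and Szab\'o \cite{HKS}. The penalties are drawn by the exponential mechanism of McSherry and Talwar \cite{MT}, so that they reveal little about any one edge.

\section{Pricing a missing edge}\label{price}
\subsection{Notation}
We assume that $d\ge2$ and that $\e$ is small. Constants in $O(\cdot)$ depend only on $d$. We write $|uv|$ for distance, $\len$ for total length, $B(v,t)$ for a closed ball and $\Delta\le M$ for the diameter. A \emph{tour} is a Hamilton cycle of the complete graph on $V$.

We use three standard facts. First, for each $t$ we can partition $V$ into \emph{cells} of diameter at most $t$, so that a ball of radius $xt$, $x\ge1$, meets $O(x^d)$ cells. Second, adding points in farthest-first order shows that
\begin{equation}\label{tree}
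\text{any $s$ points in a ball of radius $t$ have a spanning tree of length }O(ts^{1-1/d}).
\end{equation}
Third, let $r_v(j)$ be the least $r$ with $|B(v,r)|\ge j$. It is at most the length of the next $j$ steps from $v$ along a tour of length at most $2M$, so
\begin{equation}\label{rsum}
\sum_v r_v(j)\le 2jM .
\end{equation}

Let $Q_0=Q_0(d,\e)$ be a large constant. We call $p$ \emph{small} if $p\le1/Q_0$, and then we put $Q=1/p$. Otherwise $p$ is \emph{large}, and we put $Q=e^{Q_0}$. From now on, $o(1)$ tends to zero as $Q\to\infty$ with $d,\e$ fixed, uniformly in $V$. An event holds \emph{quite surely} (q.s.) if it fails with probability $Q^{-\omega(1)}$. Let
\begin{gather*}
J=\lceil Q^5\rceil,\qquad R=\log Q,\qquad \beta=\log^{0.1}Q,\\
\tau=\lceil(\log\log Q)^{0.7}\rceil,\qquad K_0=\log Q/\sqrt{\log\log Q}.
\end{gather*}
We may assume that $n\ge J$ when $p$ is large.

Put $p_2=p/(4Q)$ and define $p_1$ by $1-p=(1-p_1)(1-p_2)^4$, so that $p(1-1/Q)\le p_1\le p$. Let $G_1$ be a random graph of density $p_1$. Independently, give each vertex two \emph{reserves}, each containing every other vertex with probability $p_2$. Joining each vertex to its reserves turns $G_1$ into $G$. The algorithm samples this decomposition conditionally on $G$. Neighbors and neighborhoods $N(S)$ refer to $G_1$ unless we say otherwise, and $N(S)$ may meet $S$.

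Let $D_v$ be the distance from $v$ to its nearest $G$-neighbor, or $\Delta$ if there is none. Put $W=M+\sum_v\E D_v$. A nonnegative random variable is \emph{negligible} if its expectation is $O(Q^{-1/(200d)}W)$. We write $\mathrm{neg}$ for any such variable.

\begin{lemma}\label{neg}
With probability $1-o(1)$, a given negligible variable is $o(T)$.
\end{lemma}
\begin{proof}
Let $D=\sum_vD_v$, so that $T\ge\max(D,M)$. Finner's inequality \cite{Fi} says that $\E\prod f_v\le\prod(\E f_v^2)^{1/2}$ if the $f_v\ge0$ are functions of independent variables, each of which affects at most two of them. Since $e^{-x}\le1-x/2$ on $[0,1]$, it gives $\E e^{-D/2\Delta}\le e^{-\E D/4\Delta}$. Hence $\Pr(D\le\E D/4)\le e^{-\E D/8\Delta}$. Considering the cases $\E D\le xM$ and $\E D>xM$, we get $\Pr(W>(x+1)T)\le e^{-x/8}$ for $x\ge4$. Take $x=\log Q$ and apply Markov's inequality.
\end{proof}

\subsection{Centers}
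Put $r_v=r_v(J)$ if $n\ge J$, and $r_v=100R\Delta$ otherwise. Then $|r_u-r_v|\le|uv|$ and $\sum r_v\le100RJM$. Call $u$ and $v$ \emph{companions} if $|uv|\le R\min(r_u,r_v)$. A companion $u$ of $v$ has $r_u\ge r_v/(R+1)$, so $v$ has $O(R^{2d}J)$ companions.

The set $\cT(v)$ of \emph{scales} of $v$ consists of the $O(\log Q)$ powers of two with
\[
r_v/J^2\le t<r_v/(20R).
\]
For these $t$ we have $|B(v,20Rt)|<J$.

Fix a power of two $t$. Go through $V$ in decreasing order of $|B(z,t)|$, and make $z$ a \emph{center} if no earlier center is within distance $3Rt$. Every $v$ then has a center $z$ with $|vz|\le3Rt$ and $|B(z,t)|\ge|B(v,t)|$. Fix one and call it $z(v)$.

Let $N_1=\lceil p_1^{-1}\log^{10}Q\rceil$. For each center choose $A_z\subseteq B(z,t)$ of size $\min(N_1,|B(z,t)|)$, and put $K_z=p_1|A_z|$. The center is
\begin{itemize}
\item \emph{rich} if $|A_z|=N_1$;
\item \emph{poor} if it is not rich, $p$ is small and $K_z\ge K_0$;
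\item \emph{void} otherwise.
\end{itemize}
If $t\in\cT(v)$, the \emph{home} of $v$ at scale $t$ is a rich center within distance $10Rt$ if there is one, and is $z(v)$ if not. We call $v$ a \emph{client} of its home, and we ignore centers without clients.

For a poor center let $U_z=B(z,3Rt)$. For a rich center let $U_z$ consist of $B(z,10Rt)$ and all companions of clients of $z$. In both cases $U_z$ contains the clients.

If $z$ is rich with a client $v$, then $B(z,10Rt)\subseteq B(v,20Rt)$, and so $|U_z|\le Q^{O(1)}$. If $z$ is poor with a client $v$, then every $w\in U_z$ has $|B(w,t)|<N_1$, as otherwise $z(w)$ would be a rich center within $9Rt$ of $v$. So in this case $|U_z|=O(R^dN_1)$.

Put $\lambda=\log^2Q$ for a rich center and $\lambda=(\log\log Q)^{1.1}$ for a poor one. Dropping the subscript $z$, put
\[
k=K^{0.7},\qquad h=\lceil\lambda/p_1\rceil,\qquad m=6^\tau h .
\]
In both cases
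\begin{equation}\label{par}
\log(p_1|U|)=o(\lambda),\qquad \beta\lambda\le\beta mp_1=o(k),\qquad \log m\le(1+o(1))\log Q .
\end{equation}
None of these definitions depends on $G$.

A vertex of $U_z$ is \emph{$z$-weak} if it has fewer than $k$ neighbors in $A_z$. Let $A_z^0$ be the set of vertices of $A_z$ that are $z$-weak or $G$-adjacent to a $z$-weak vertex. A rich or poor center is \emph{regular} if the following hold.
\begin{enumerate}[(A)]
\item Any two disjoint $h$-subsets of $U$ are joined by an edge of $G_1$.
\item If $S\subseteq U$, $S'\subseteq A$, $1\le|S|\le m$ and $|S'|\le2\beta|S|$, then some vertex of $S$ has fewer than $k/4$ neighbors in $S'$.
\item $|A^0|\le|A|/4$, and each vertex of $U$ that is not $z$-weak has at most $k/2$ neighbors in $A^0$. If $z$ is rich, no vertex is $z$-weak.
\end{enumerate}
A vertex $v$ is \emph{regular} if, at each of its scales, its home $z$ is void or regular and, when $z$ is poor, (A) also holds for $U_z\cup U_{z'}$ for every poor home $z'$ of a companion of $v$.

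\begin{lemma}\label{reg}
Each vertex is q.s. regular.
\end{lemma}
\begin{proof}
There are $Q^{O(1)}$ centers and pairs of centers to consider, so we may fix one. By \eqref{par}, (A) fails with probability at most $\binom{|U|}{h}^2e^{-p_1h^2}\le e^{-\lambda h/2}=Q^{-\omega(1)}$. The same bound holds for the union of two poor sets $U$.

Let $\theta=16e\beta sp_1/k$, which is $o(1)$ for $s\le m$. The probability that (B) fails with $|S|=s$ is at most
\begin{equation}\label{B}
(e|U|/s)^{3\beta s}\,\theta^{ks/8}\le(e^\lambda/\theta)^{3\beta s}\,\theta^{ks/8}\le\theta^{ks/10}.
\end{equation}
{\bf Explanation of \eqref{B}:} We choose $S$, and $S'$ of size $\lfloor2\beta s\rfloor$. At least $ks/8$ of the at most $2\beta s^2$ pairs between them must be edges. The inequalities use \eqref{par}.

If $z$ is rich then $k\ge\log^7Q$. If $z$ is poor then $k\to\infty$, and either $s>\sqrt Q$ or $\theta\le Q^{-1/3}$. So (B) holds q.s.

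For a rich center, (C) follows from the Chernoff bound. Let $z$ be poor and fix $x\in U$. Let $U^x$ be the set of vertices of $U\setminus\{x\}$ with fewer than $k$ neighbors in $A\setminus\{x\}$, and put $s=\lceil Qe^{-K_0/4}\rceil$. The vertices of an $s$-set $S$ have fewer than $k$ neighbors in $A\setminus(S\cup\{x\})$ independently, each with probability at most $e^{-K_0/2}$. Hence
\[
\Pr(|U^x|\ge s)\le\left(e^{1-K_0/2}|U|/s\right)^s\le e^{-s}.
\]
All degrees in $G[U]$ are q.s. at most $\log^{O(1)}Q$. So $U^x$ and its $G$-neighbors in $U\setminus\{x\}$ q.s. form a set of size at most $Qe^{-K_0/5}$. This set is independent of the edges at $x$, and it contains $A^0\setminus\{x\}$ if $x$ is not $z$-weak. The probability that $x$ has $k/2$ or more neighbors in a given set of this size is at most $e^{-K_0k/10}=Q^{-\omega(1)}$. A union bound over $x$ gives (C).
\end{proof}

\subsection{Penalties}
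Call $v$ \emph{weak at} $t\in\cT(v)$ if its home $z$ is void or $v$ is $z$-weak. Let $\cT^+(v)=\cT(v)\cup\{2\max\cT(v)\}$. Let $\sigma_0(v)$ be the least $s\in\cT^+(v)$ such that $v$ is weak at no scale $t\ge s$.

A single edge can change $\sigma_0(v)$ greatly, so we use a smoothed version. Put $j=\log^{0.6}Q$. For $t\in\cT(v)$ let $\mu_t=|N(v)\cap A_z|-k_z-j$, where $z$ is the home of $v$. Let $\mu_t=-\infty$ if $z$ is void. For $s\in\cT^+(v)$ put
\[
\phi(s)=\max\Big(0,\ \mu_{s/2},\ \max_{t\ge s}(-\mu_t)\Big),
\]
omitting undefined terms. Independently for each $v$, choose $\sigma(v)=s$ with probability proportional to $e^{-j\phi(s)}$. The penalty of $v$ is
\[
\rho(v)=R^2\sigma(v),
\]
and we write $\rho(S)=\sum_{v\in S}\rho(v)$.

\begin{lemma}\label{rho}\leavevmode
\begin{enumerate}[(a)]
\item A set of diameter less than $t/R$ contains fewer than $J$ vertices with $\rho\ge t$.
\item For each $v$, q.s. $\sigma(v)\ge\sigma_0(v)$.
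\item $\E\rho(V)\le Q^{o(1)}W$.
\item Adding an edge to $G_1$ multiplies $\Pr(\rho\mid G_1)$ by a factor between $e^{-4j}$ and $e^{4j}=Q^{o(1)}$. Consequently, given $\rho$ and the status of all other pairs, a pair lies in $G_1$ with probability $p_1Q^{\pm o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\rho(v)\le Rr_v$. For (d), an edge affects only its two ends, and it changes each finite $\phi(s)$ by at most 1. Which values are infinite does not depend on $G_1$.

The least $s$ such that $\mu_t\ge0$ for all $t\ge s$ has $\phi(s)=0$. So $\phi(\sigma(v))<j$ except with probability $O(e^{-j^2}\log Q)$, which proves (b). It also gives
\[
\E\sigma(v)\le 2r_v/J^2+Q^{-\omega(1)}r_v+\sum_{t\in\cT(v)}2t\Pr(\mu_t<j).
\]
If the home $z$ of $v$ is rich, then $\Pr(\mu_t<j)=Q^{-\omega(1)}$. These terms and the first two sum over $v$ to $O(M)$.

If $z$ is not rich, then $n_t:=|B(v,t)|\le|A_z|<N_1$. For large $p$ we have $N_1=Q^{o(1)}$ and $t<r_v(N_1)$, so \eqref{rsum} proves (c).

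For small $p$, the terms with $K>\log^{1.1}Q$ again have probability $Q^{-\omega(1)}$. In the remaining terms,
\[
\Pr(\mu_t<j)\le Q^{o(1)}e^{-K}\le Q^{o(1)}(1-p)^{n_t-1}.
\]
The first inequality holds for a void center because $e^{K_0}=Q^{o(1)}$. For a poor center it follows by summing binomial probabilities, since $K^{k+2j}=Q^{o(1)}$. Finally, $\E D_v=\int_0^\Delta(1-p)^{n_s-1}\,ds$ and all scales are below $5\Delta$. So $\sum_tt(1-p)^{n_t-1}=O(\E D_v)$.
\end{proof}

\section{Traveling on existing edges}\label{repair}
In this section we prove that the penalties are large enough.

\begin{theorem}\label{fix}
Let $H_0$ be a tour chosen without looking at the reserves. If $n$ is sufficiently large, then with probability $1-o(1)$ we can find in polynomial time a Hamilton cycle of $G$ of length at most
\[
(1+o(1))\len(H_0)+\sum_{uv\in H_0\setminus G_1}(\rho(u)+\rho(v))+\mathrm{neg}.
\]
\end{theorem}

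We will modify the tour one step at a time. An edge of the current tour $H$ is \emph{virtual} if it is not in $G_1$ and was not taken from a reserve. All other edges of $H$ belong to $G$.

\subsection{Repairing one edge}
Let $P$ be a Hamilton path of the complete graph with an end $x$, and let $a\in N(x)$ be an inner vertex of $P$. Let $x'$ be the $P$-neighbor of $a$ on the side of $x$. The \emph{rotation with pivot $a$} adds $xa$ and deletes $x'a$. The result is a Hamilton path in which $x'$ replaces $x$ as an end.

\begin{lemma}\label{posa}
Let $C$ be a set of inner vertices of $P$, and let $Y\supseteq\{x\}\cup N_P(C)$. Suppose that $|N(S)\cap C|\ge\gamma|S|$ for all $S\subseteq Y$ with $|S|<s$, where $\gamma\ge12$. Then we can reach $s$ different ends from $x$, each by at most $\lceil\log s/\log(\gamma/4)\rceil$ rotations that have pivots in $C$ and delete edges of $P$.
\end{lemma}
\begin{proof}
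We grow sets $\{x\}=S_0\subseteq S_1\subseteq\dots\subseteq Y$ of ends, storing one path for each end. Every edge deleted on the way to an end in $S_i$ meets $S_i$. So if $a\in N(S_i)\cap C$ lies outside $S_i\cup N_P(S_i)$, both $P$-edges at $a$ are still present. A rotation with pivot $a$ then puts a $P$-neighbor of $a$ into $S_{i+1}$. Thus $|S_{i+1}|\ge(\gamma-3)|S_i|/2\ge\gamma|S_i|/4$ while $|S_i|<s$.
\end{proof}

Fix a scale $t$. For a center $z$, let $b_z$ be the number of vertices of $A_z$ on an edge of $H$ that is virtual or leaves $B(z,Rt)$.

\begin{lemma}\label{stuck}
Let $z$ be regular with $b_z<\beta m$. We can find $Z\subseteq U$ and $C\subseteq A$ with $|Z|\le b_z/\beta$ and $|C|\ge2|A|/3$ such that the following holds. Let $Y_z$ be the set of vertices of $U\setminus Z$ that are not $z$-weak. Then
\[
C\cup N_H(C)\subseteq Y_z\cap B(z,Rt),
\]
and $|N(S)\cap C|\ge2\beta|S|$ for all $S\subseteq Y_z$ with $|S|\le m$.
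\end{lemma}
\begin{proof}
Start with $Z=\emptyset$. At each step, let $C$ be the set of $a\in A$ such that $a$ and both its $H$-neighbors lie in $Y_z\cap B(z,Rt)$. While some vertex of $Y_z$ has fewer than $k/4$ neighbors in $C$, move it to $Z$.

A vertex of $A\setminus C$ lies in $A^0$, or is counted by $b_z$, or lies in $Z\cup N_H(Z)$. By (C), all vertices of $Z$ therefore have at least $k/4$ neighbors in one subset of $A$ of size at most $b_z+3|Z|$. If $|Z|$ reached $\lfloor b_z/\beta\rfloor+1\le m$, this would contradict (B).

So the process stops with $|Z|\le b_z/\beta$. The bound on $|C|$ follows from (C) and \eqref{par}. Every vertex of $Y_z$ now has at least $k/4$ neighbors in $C$, so (B) gives the expansion.
\end{proof}

Let $u,v$ be companions with $t\in\cT(u)\cap\cT(v)$ and with homes that are not void. If one of the homes is rich, we \emph{assign} that center to both vertices. Otherwise we assign each vertex its own home.

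\begin{lemma}\label{close}
Let $uv$ be a virtual edge between two such vertices, both regular, with assigned centers $z$ and $z'$. Suppose that $b_z,b_{z'}<\beta m$, $u\in Y_z$ and $v\in Y_{z'}$. Then we can remove $uv$ from $H$ by a sequence of exchanges that adds only edges of $G_1$ and ends in a tour. The added edges $e'$ can be paired with the deleted edges $e$ so that $\sum(\len e'-\len e)_+=O(Rt)$.
\end{lemma}
\begin{proof}
The two centers have the same $h$ and $m$. Let $C,C'$ be their sets from Lemma \ref{stuck}. Put $P_0=H-uv$ and $\ell=\lceil20\log Q/\log\log Q\rceil$.

\emph{Segments.} Cut $P_0$ into $100\ell$ segments, each with at least $|A_z|/(300\ell)$ vertices of $C$ in its interior. For a set $\cS$ of $\tau$ segments, let $C_\cS$ be the set of vertices of $C$ interior to them. Since $\tau K_z/(\ell\lambda)\to\infty$, we have $|C_\cS|\ge50h$.

Let $X=X_\cS$ be a largest subset of $U_z$ such that $|X|\le3h$ and
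\[
|(N(X)\cap C_\cS)\setminus N_H(X)|\le12|X|.
\]
If $|X|\ge h$, then by (A) the left side is at least $50h-3h-h-6h>36h$, which is impossible. So $|X|<h$. By maximality, every $S\subseteq U_z\setminus X$ with $|S|\le2h$ has at least $12|S|$ neighbors in $C_\cS\setminus N_H(X)$. Lemma \ref{posa} now gives the following.

\smallskip\noindent$(*)$ If a Hamilton path contains the segments of $\cS$ and has an end in $U_z\setminus X_\cS$, then $2h$ ends can be reached from that end by $O(\log Q)$ rotations with pivots in $C_\cS$.\smallskip

Call a vertex \emph{flexible} if it lies in $X_\cS$ for less than a $5^{-\tau}$ fraction of the sets $\cS$. At most $5^\tau h<m$ vertices of $U_z$ are not flexible. We make the same definitions for $z'$, using a second family of segments.

\emph{Reaching flexible ends.} Apply Lemma \ref{posa} at $u$, with pivots $C\setminus\{u,v\}$, $\gamma=\beta$ and $s=m$. By \eqref{par}, at most $\ell$ rotations produce a path $P_1$ with a flexible end $u'$.

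Next we do the same at $v$ in $P_1$. We omit from $C'$ the vertices $u,v,u'$ and the first pivot used at $u$, which leaves expansion at least $\beta$. We must check that the $P_1$-neighbors of the remaining pivots lie in $Y_{z'}\cap B(z',Rt)$. If $z\ne z'$ these neighbors have not changed, because $B(z,Rt)$ misses $A_{z'}$. If $z=z'$, every added edge except the first has both ends in $Y_z\cap B(z,Rt)$. We obtain a path $P_2$ with flexible ends $u',v'$.

\emph{Closing.} At least $98\ell$ segments of each family are subpaths of $P_2$. Cut $P_2$ after the shortest initial part that contains $40\ell$ segments of one family. The remaining part contains at least $40\ell$ segments of the other. Name the parts $\Pi$ and $\Pi'$ so that they contain $40\ell$ segments for $z$ and for $z'$ respectively. At least a $0.39^\tau>5^{-\tau}$ fraction of the sets $\cS$ lie in $\Pi$, so one of them has $u'\notin X_\cS$. Similarly there is a set $\cS'$ in $\Pi'$ with $v'\notin X_{\cS'}$.

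Apply $(*)$ at $u'$. These rotations delete only edges of $\Pi$. So we get $h$ paths from different ends $x$ to $v'$ which all traverse $\Pi'$ in the same direction. Apply $(*)$ at $v'$ in one of them, to obtain $h$ ends $y$. The end produced by a sequence of pivots inside $\Pi'$ depends only on the direction of $\Pi'$. Hence every pair $x,y$ is the pair of ends of a Hamilton path. By (A), some such pair is an edge of $G_1$, and this edge closes a tour.

\emph{Length.} Let $a_1,a_2,\dots$ be the pivots used on the side of $u$, and let $x_1,x_2,\ldots\in B(z,Rt)$ be the ends they produce. Pair the deleted edge $x_ia_i$ with the added edge $x_ia_{i+1}$, which is longer by at most $2t$. Do the same on the side of $v$. These pairs contribute $O(t\log Q)=O(Rt)$. At most three added edges remain: the first on each side, and the closing edge. One of them has length at most $|uv|+O(Rt)$, and we pair it with $uv$. The others have length $O(Rt)$.
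\end{proof}

The algorithm does not need to compute the sets $X_\cS$ or to test regularity. It tries all the ends $u',v'$ and all $\cS,\cS'$. There are at most $(100\ell)^\tau\le Q$ choices for each of $\cS$ and $\cS'$. The bound on lengths holds whenever this search succeeds.

\subsection{Repairing all edges}
\begin{proof}[Proof of Theorem \ref{fix}]
Call $v$ \emph{exceptional} if it is not regular or if $\sigma(v)<\sigma_0(v)$. Put $\sigma^*(v)=r_v$ for exceptional $v$, and $\sigma^*(v)=\sigma_0(v)$ otherwise. Let $\Sigma$ be the sum of $\sigma^*(u)+\sigma^*(v)$ over the virtual edges $uv$ of $H_0$. By Lemmas \ref{reg} and \ref{rho}(b), the sum of $Rr_v$ over exceptional $v$ is negligible. Since $\rho=R^2\sigma$, it suffices to reach length $(1+o(1))\len(H_0)+O(R\Sigma)+\mathrm{neg}$.

Suppose first that $n\ge J$. We run one stage for each power of two $t$ in increasing order. We start at the smallest scale of any vertex and stop after the first stage with $20Rt\ge\max r_v$. In stage $t$ we apply the following operations for as long as possible. Here $x^+$ is the successor of $x$ in an orientation of the current tour, and either orientation may be used.
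\begin{enumerate}[(i)]
\item If $xx^+$ and $yy^+$ are virtual, $xy\in G_1$ and $|xy|\le20Rt$, replace them by $xy$ and $x^+y^+$.
\item Remove a virtual edge by the search of Lemma \ref{close}.
\item Let $uv$ be virtual, with $v=u^+$, and suppose that $r_u\le20Rt$ or $r_u<|uv|/R$. Take an unused reserve of $u$ and one of $v$. Find the nearest vertex $a$ to $u$, other than $u$ and its two tour neighbors, such that $a$ is in the first reserve and $a^+$ is in the second. Replace $uv,aa^+$ by $ua,va^+$.
\end{enumerate}
Each operation reduces the number of virtual edges, and none increases their number at any vertex. So two reserves per vertex suffice, and after the last stage there are no virtual edges.

Operation (iii) adds at most $2|ua|$ to the length. Each candidate $a$ succeeds independently with probability $p_2^2\ge Q^{-4}/16$, so q.s. the operation never fails. Let $\Xi$ be the sum of $2(|ua|-r_u)_+$ over all its uses. By \eqref{rsum}, $\E\Xi\le\sum_{i>J}8iM(1-p_2^2)^{i-4}$, so $\Xi$ is negligible.

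Charge $Rt$ for each operation in stage $t$, and let $\Lambda$ be the total charge. Only (i) creates virtual edges, and it increases their total length by at most $20Rt$. So the edges $uv$ treated by (iii) have total length at most $\len(H_0)+20\Lambda$. The total increase in length is therefore at most
\begin{equation}\label{inc}
O(\Lambda)+2\len(H_0)/R+\Xi .
\end{equation}

It remains to bound $\Lambda$. At the end of stage $t$, let $\nu_t$ be the number of virtual edges. Let $\delta_t$ be the number of these with an end $v$ such that $\sigma^*(v)>t$. Let $f_t$ be the number of tour edges of length at least $Rt/2$. We will show that
\begin{align}
\nu_t&\le2\delta_t+16f_t/\beta,\label{nu}\\
\sum_tRtf_t&=O(\len(H_0)+\Lambda+\Xi).\label{far}
\end{align}
The first stage has charge at most $R\Sigma$. Stage $2t$ has at most $\nu_t$ operations, and $\sum_tt\delta_t\le2\Sigma$. Hence
\[
\Lambda\le O(R\Sigma)+O(1/\beta)(\len(H_0)+\Lambda+\Xi).
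\]
Since $\beta\to\infty$, this and \eqref{inc} give the required bound.

{\bf Proof of \eqref{nu}:} Take a remaining virtual edge $uv$ that is not counted by $\delta_t$. Since (iii) does not apply, $u$ and $v$ are companions and $t<\min(r_u,r_v)/(20R)$. So they are not exceptional, $t$ is a scale of both, and neither is weak at $t$. By (C), neither is weak for its assigned center.

Since (ii) does not apply, one of the assigned centers $z$ either has $b_z\ge\beta m$, or has an end of $uv$ in its set $Z$. The second case accounts for at most $2b_z/\beta$ edges. In the first case, note that $uv$ has an end which is a client of $z$. By (A), and since (i) does not apply, in each orientation fewer than $2h$ clients $x$ of $z$ have $xx^+$ virtual. So this case accounts for at most $4h\le4b_z/\beta$ edges.

The sets $A_z$ are disjoint, so $\sum_zb_z\le2(f_t+\nu_t)$. Thus $\nu_t\le\delta_t+8(f_t+\nu_t)/\beta$, which implies \eqref{nu}.

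{\bf Proof of \eqref{far}:} Let $g_t(H)=\sum_{e\in H}(\len e-Rt/4)_+$. Passing from $g_t$ to $g_{2t}$ at the end of stage $t$ lowers this quantity by at least $Rtf_t/4$. During stage $t$, operation (i) raises it by $O(Rt)$, and so does (ii), by the pairing in Lemma \ref{close}. Operation (iii) raises it by at most $2|ua|+Rt/2$. So it starts at most at $\len(H_0)$, stays nonnegative, and has total increase of the form \eqref{inc}.

\smallskip
Now suppose that $n<J$. Then q.s. no vertex is exceptional. All vertices have the same scales, the largest of which is some $t^*\in[2.5\Delta,5\Delta)$. We stop after stage $t^*$, so (iii) is never used. Since $f_{t^*}=0$, \eqref{nu} shows that no virtual edge remains, provided that no end of a virtual edge of $H_0$ is weak at $t^*$. We arrange this beforehand.

At scale $t^*$ there is a single center. If it is rich, no vertex is weak. Otherwise it is poor, $A=V$, and $K=np_1=np-o(1)$ is at most polylogarithmic in $n$. By \eqref{thr}, $G_1$ a.a.s. has minimum degree at least two. A vertex has degree below $K^{0.7}$ with probability at most $n^{-1+o(1)}$. The expected number of pairs of such vertices at graph distance at most two is at most $nK^2n^{-2+o(1)}$, so a.a.s. there are none.

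For each weak vertex $v$ on a virtual edge, take two neighbors of $v$ out of the tour and reinsert them on either side of $v$. Because weak vertices are at graph distance at least three, this gives no virtual edge to a weak vertex that had none. It increases $\len(H_0)$ and $\Sigma$ by $O(\Delta)=O(\sigma^*(v))$. So the bound above still applies.
\end{proof}

\section{Traveling with penalties}\label{pen}
A \emph{marked walk} is a closed walk through all of $V$ in which some steps are marked. The marked steps must be distinct edges of $G_1$. The \emph{value} of a marked walk $H$ is
\[
\val(H)=\len(H)+2\rho(V)-\sum_{uv\text{ marked}}(\rho(u)+\rho(v)).
\]
For a tour, this is its length plus $\rho(u)+\rho(v)$ for each unmarked edge $uv$. In this section we prove the following.

\begin{theorem}\label{approx}
Without looking at the reserves, we can find in polynomial time, with probability at least $1-\e$, a marked tour of value at most $(1+O(\e))T+\mathrm{neg}$.
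\end{theorem}

Put $L=Q^{1/(100d)}$. By Lemma \ref{rho}(c), $Q^{o(1)}\rho(V)/L$ is negligible. The \emph{weight} of an edge $uv$ is $\max(\rho(u),\rho(v))$. Unmarking an edge raises the value by at most twice its weight.

\begin{lemma}\label{short}
Suppose that the marked steps of a walk have total weight at most $2\rho(V)$. Suppose also that at each vertex they can be divided into groups of size at most two, so that the maximum weights of different groups differ by a factor of at least $L$, and the heaviest group belongs to a single visit. Then, after unmarking steps of total weight at most $16\rho(V)/L$, we can shortcut the walk to a tour containing the remaining marked steps.
\end{lemma}
\begin{proof}
At each vertex, unmark all groups but the heaviest. They weigh at most $4/L$ times the heaviest step there, and each step is heaviest at no more than two vertices. Now each vertex has at most one visit with a marked step, and we skip its other visits.
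\end{proof}

\subsection{Restricting the edges}
For each value $t$ of $\rho$, fix a partition of $V$ into cells of diameter at most $t/L$. The vertices with $\rho=t$ in one cell form a \emph{class} $c$. We define the \emph{list} $\cL(c)$ as follows. From each cell of this partition within distance $Lt$ of $c$, take all vertices with $t/L\le\rho\le t$. Also take the first $\lceil Q^{10}\rceil$ vertices of the cell with $\rho<t/L$, in a fixed order, or all of them if there are fewer. By Lemma \ref{rho}(a), $|c|<J$ and $|\cL(c)|\le Q^{11}$.

An edge $uw$ of $G_1$ is \emph{listed} if $w$ is in the list of the class of $u$, and we then call $u$ its \emph{owner}. If both ends qualify, the owner is the one in the larger class, with ties broken by the fixed order. A listed edge with owner $u$ has weight $\rho(u)$ and length at most $2L\rho(u)$.

\begin{lemma}\label{list}
There is a marked tour whose marked edges are all listed and whose value is at most $(1+2/L)T+\mathrm{neg}$.
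\end{lemma}
\begin{proof}
Take a shortest Hamilton cycle of $G$, chosen as a function of $G$. Given $G$, each of its edges lies outside $G_1$ independently with probability at most $1/Q$. By Lemma \ref{rho}(d), conditioning on this event for one edge changes $\E(\rho(v)\mid G)$ by a factor of at most $Q^{o(1)}$. So the penalties on edges of the cycle outside $G_1$ are negligible. Mark its other edges, except those longer than $L$ times their weight. The value is at most $(1+2/L)T+\mathrm{neg}$.

Consider in turn each marked edge $uv$ that is not listed, where $t=\rho(u)\ge\rho(v)$. Then $\rho(v)<t/L$, and the list of the class of $u$ contains at least $Q^{10}$ vertices with $\rho<t/L$ from the cell of $v$. By Lemma \ref{rho}(d), given $\rho$, q.s. $u$ has at least $Q^8$ neighbors among these vertices, for every such cell. If this fails for $u$, we unmark $uv$. The total cost of doing so is negligible.

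By Lemma \ref{rho}(a), only $O((L^3R)^dJ)\le Q^6$ marked steps with weight in $[t/L,Lt]$ meet the cell. Choose one of the $Q^8$ neighbors, $w$, that lies on none of them. Replace $uv$ by a marked step $uw$ and an unmarked step $wv$. This raises the value by at most $3t/L$.

Finally apply Lemma \ref{short}. The groups at a vertex are the sets of marked steps at its different visits.
\end{proof}

\subsection{The case of large $p$}
We use the following result.

\begin{theorem}[\cite{BGK}, \cite{Go}]\label{bgk}
For all $d'$ and $\eta>0$ there is a randomized polynomial time algorithm which, in any $n$-point metric space of doubling dimension at most $d'$, finds a tour within a factor $1+\eta$ of the shortest with probability at least $1-\eta$. By \cite{Go}, the running time can be taken to be $f(d',\eta)n^{O(1)}$.
\end{theorem}

\begin{lemma}\label{metric}
Let $\psi:V\to[0,\infty)$. Let $\Gamma$ be a graph on $V$ in which each edge is owned by an end with the larger value of $\psi$. Suppose that each $v$ owns at most $\kappa$ edges, each of length at most $\kappa\psi(v)$. Suppose also that, for every $t$, each ball of radius $t$ has at most $\kappa$ vertices with $\psi\in(t,2t]$.

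Let $\mathrm{opt}$ be the least value, with penalties $\psi$, of a tour whose marked edges lie in $\Gamma$. For fixed $\kappa$ and $\eta$, one use of Theorem \ref{bgk} finds such a tour of value at most $(1+\eta)\mathrm{opt}+\eta\psi(V)$.
\end{lemma}
\begin{proof}
Let $\pi(w)$ be the maximum of $\psi$ over $w$ and its $\Gamma$-neighbors, so that $\pi(V)\le(\kappa+1)\psi(V)$. For $u\ne v$ define
\[
\|uv\|=|uv|+\pi(u)+\pi(v)+(\psi(u)+\psi(v))1_{uv\notin\Gamma}.
\]
For any third vertex $w$ we have $\psi(u)\le\pi(w)+\psi(u)1_{uw\notin\Gamma}$, and likewise for $v$. Hence $\|uv\|\le\|uw\|+\|wv\|$. The length of a tour in this new metric is $2\pi(V)$ plus its value when all its $\Gamma$-edges are marked.

To bound the doubling dimension, consider a $t$-separated set in a ball of radius $2t$ about $x$, both in the new metric. Its points with $\pi\le t/8$ are $t/2$-separated in $B(x,2t)$, so there are $O(1)$ of them. Its other points, apart from $x$, have $t/8<\pi\le2t$. Each of these is a vertex $u\in B(x,2(\kappa+1)t)$ with $t/8<\psi(u)\le2t$, or lies on an edge owned by such a vertex. So their number is bounded in terms of $d$ and $\kappa$. Now apply Theorem \ref{bgk} with accuracy $\eta/(2\kappa+2)$.
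\end{proof}

When $p$ is large, $Q$ is a constant. Apply Lemma \ref{metric} to the listed edges, with $\psi=\rho$, $\kappa=Q^{11}$ and $\eta=1/Q$. Together with Lemma \ref{list}, this proves Theorem \ref{approx} for large $p$.

\subsection{The case of small $p$: heavy classes}
A class and its vertices are \emph{heavy} if the class has at least $Q^{1/4}$ vertices, and \emph{light} otherwise. A listed edge is heavy if its owner is. The \emph{profit} of an edge is $\prof(uv)=\rho(u)+\rho(v)-|uv|$.

\begin{lemma}\label{lp}
We can find in polynomial time a set $F$ of heavy edges, forming disjoint paths, such that $\prof(F)\ge\prof(F^*)-\mathrm{neg}$ for every set $F^*$ of heavy edges with maximum degree at most two.
\end{lemma}
\begin{proof}
We condition on $\rho$ throughout. For each heavy edge $e$, of weight $t$ say, draw an independent $\xi_e$ with density $\frac L{2t}e^{-L|\xi|/t}$, and put $g_e=\prof(e)+\xi_e$. A vertex owns at most $Q^{11}$ edges. So the sum over owners of their largest $|\xi_e|$ has mean $O(\rho(V)\log Q/L)$. Thus $g$ and $\prof$ differ negligibly, uniformly over edge sets of bounded degree.

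Maximize $\sum g_ex_e$ subject to $0\le x_e\le1$ and $\sum_{e\ni v}x_e\le2$. This is a minimum cost flow problem, and almost surely it has a unique optimum $x$. By duality, a feasible $x$ is optimal if and only if there is a vector $y\ge0$, vanishing at vertices with slack, such that
\begin{equation}\label{cs}
x_{uv}>0\ \Rightarrow\ g_{uv}\ge y_u+y_v,\qquad x_{uv}<1\ \Rightarrow\ g_{uv}\le y_u+y_v .
\end{equation}
Since $x$ is a vertex of the polytope, its fractional edges are no more numerous than the tight vertices they meet, and each such vertex meets at least two of them. So they form disjoint cycles. These cycles are odd, and $x=\frac12$ on them.

We round each odd cycle by taking the perfect matching that omits its first vertex $v$. This loses $y_v$, which is at most $g_e$ for a cycle edge $e$ at $v$. The rounded solution has maximum degree two. We delete one edge from each of its cycles, which we call \emph{rounded cycles}, and let $F$ be the result. Apart from noise, each odd or rounded cycle loses at most twice the maximum weight of its edges.

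Give each such cycle a \emph{head} $(u,w)$, where $uw$ is one of its edges of maximum weight and $u$ is the owner. For a rounded cycle we can require that $x_{uw}=1$. Indeed, if $x_{uw}=\frac12$ then the other cycle edge at $u$ has $x=1$ and the same weight, and we use that edge instead.

Fix one of the two kinds of cycle, and a heavy class $c$ of size $s$ and penalty $t$. It suffices to prove that
\begin{equation}\label{few}
\E\,\#\{\text{cycles whose head $(u,w)$ has }u\in c\}\le sQ^{-1/20}.
\end{equation}

{\bf Proof of \eqref{few}:} Call a cycle \emph{thin} if it has at most $s^{2/5}$ vertices in $c$. At most $s^{3/5}$ cycles are not thin. Let $X$ be the number of thin cycles counted in \eqref{few}.

Fix six distinct vertices $u_i\in c$ and $w_i\in\cL(c)$, with $i$ taken modulo 3. Put $e_i=u_iw_i$ and $f_i=u_{i+1}w_i$. Let $\mathcal A$ be the event that
\begin{itemize}
\item the $e_i$ lie on three different thin cycles, with $x_{e_i}=1$ in the rounded case;
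\item no $f_i$ is in the support of $x$;
\item some $y$ as in \eqref{cs} has $|y_{u_i}-y_{u_{i+1}}|\le t/L$ for all $i$.
\end{itemize}
Let $\mathcal B$ be the event that the $f_i$ lie on one cycle of the same kind, which has at most $3s^{2/5}$ vertices in $c$. We claim that
\begin{equation}\label{sw}
\Pr(\mathcal A)\le Q^{o(1)}\Pr(\mathcal B).
\end{equation}

Deleting the $f_i$ from $G_1$ preserves $\mathcal A$. By Lemma \ref{rho}(d), at the cost of a factor $Q^{o(1)}$ we may assume that they are absent. Now delete each $e_i$ from $G_1$ and insert $f_i$, which is a heavy edge of weight $t$. Let $x'$ be $x$ with the value of $e_i$ moved to $f_i$. Set
\[
g_{f_i}=g_{e_i}+t/L\quad\text{(rounded cycles)},\qquad g_{f_i}=y_{u_{i+1}}+y_{w_i}\quad\text{(odd cycles)}.
\]
Then $x'$ and $y$ satisfy \eqref{cs}, so $x'$ is optimal for the new instance. The three cycles have become one. In the odd case this cycle is odd, and in the rounded case the rounding is unchanged. So $\mathcal B$ holds, outside the null set where the optimum is not unique.

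For a fixed graph and a fixed $x$, this map of the vector $g$ is affine and invertible. In the rounded case it is a translation. In the odd case, $g_{uv}=y_u+y_v$ along the cycles, and the incidence matrix of an odd cycle has determinant $\pm2$. So $g$ determines $y$ on the three cycles, and the Jacobian is $2/8$.

Each noise variable changes by at most $2t/L$, so the noise density changes by a factor of at most $e^6$. The new graph has the same number of edges, so by Lemma \ref{rho}(d) its conditional probability differs by a factor $Q^{o(1)}$. Finally, almost every image determines $x'$, and hence $x$ and the old graph. So the images of different pieces are disjoint up to null sets. This proves \eqref{sw}.

We now sum \eqref{sw} over the six vertices. The event $\mathcal B$ holds for at most $2s(6s^{2/5})^2$ choices. For $\mathcal A$, note that q.s. $\xi_e\le t$ on all edges owned by $c$. Then $0\le y_u\le3t$ at every head in $c$. Divide $[0,3t]$ into at most $4L$ intervals of length $t/L$, and count triples of heads in a common interval. The support of $x$ has maximum degree at most three, so $\mathcal A$ holds for at least $X^3/(4L)^2-O(X^2)$ choices. Hence
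\[
\E X^3\le Q^{o(1)}L^2s^{9/5}+O(L^6).
\]
Since $s\ge Q^{1/4}$ and $L\le Q^{1/200}$, this gives \eqref{few}.
\end{proof}

\subsection{The case of small $p$: light classes}\label{light}
Let $v$ be light. A \emph{lower neighbor} of $v$ is a vertex $w$ with $\rho(w)<\rho(v)/L$ such that $vw$ is listed. Write down the distances from $v$ to its lower neighbors, together with two copies of $\rho(v)$. Let $a_1(v)\le a_2(v)$ be the two smallest entries. The lower neighbors giving those $a_i(v)$ that are less than $\rho(v)$ are the \emph{anchors} of $v$. Put
\[
a(v)=a_1(v)+a_2(v),\qquad\psi(v)=\min\big(\rho(v),\,2a_2(v)+\rho(v)/L\big).
\]
Note that $\psi(v)\ge\max(a_2(v),\rho(v)/L)$.

Partition $B(v,\psi(v)/\e)$ into $O(\e^{-2d})$ pieces of diameter at most $\e\psi(v)$. In each piece take the two lower neighbors nearest to $v$, or all of them if there are fewer. These are the \emph{contacts} of $v$. With ties broken consistently, they include the anchors.

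A \emph{rival} of $v$ is a vertex $u\ne v$ with $\rho(v)/L\le\rho(u)\le L\rho(v)$ and $|uv|\le4L^2\rho(v)$. Call $v$ \emph{solitary} if no rival is adjacent to $v$ or to a contact of $v$. Let $I$ be the set of solitary vertices. The definitions give the following.

\smallskip\noindent$(**)$ If $v\in I$, then every edge owned by $v$ goes to a lower neighbor. Every other listed edge at $v$ has weight more than $L\rho(v)$. Every other listed edge at a contact of $v$ has weight outside $[\rho(v)/L,L\rho(v)]$.

\begin{lemma}\label{sol}
The total penalty of the light vertices outside $I$ is negligible.
\end{lemma}
\begin{proof}
Condition on $\rho$. A class of size $s\ge Q^{1/2}$ and penalty $t$ contains rivals of vertices from $O(L^{3d}\log L)$ classes. The light ones among these have total penalty at most $L^{3d+2}Q^{1/4}t\le Q^{-1/5}st$. So the light vertices with a rival in such a class have total penalty at most $Q^{-1/5}\rho(V)$.

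Any other light vertex $v$ has $O(L^{4d}Q^{1/2}\log L)\le Q^{0.55}$ rivals. Its $O(\e^{-2d})$ contacts are determined by the edges at $v$. By Lemma \ref{rho}(d), it fails to be solitary with probability at most $Q^{-0.4}$.
\end{proof}

For each power of two $t$, take a partition of $V$ into cells of diameter at most $t$. If a cell contains at least $\e^{-2d}$ vertices of $I$ with $\psi\in(t,2t]$, we call them a \emph{crowd}. Let $I_1$ be the union of the crowds, and let $I_2=I\setminus I_1$.

Let $E$ be a set of listed edges, each owned by a heavy vertex or a vertex of $I_1$. Suppose that each vertex owns at most two of them, and that those owned by $v\in I_1$ have length at most $\psi(v)/\e$. For each heavy class and each crowd, take a minimum spanning tree of the ends of the edges of $E$ that it owns. The union $\Phi(E)$ of these trees connects the two ends of every edge of $E$. By \eqref{tree},
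\begin{equation}\label{web}
\len\Phi(E)=O\big(LQ^{-1/(4d)}\rho(V)+\e\psi(I)\big)\le O(\e)\psi(I)+\mathrm{neg}.
\end{equation}

The \emph{skeleton problem} has penalties $\psi$ on $I_2$ and zero elsewhere. Its graph joins each $v\in I_2$ to its contacts. It satisfies the hypotheses of Lemma \ref{metric} with $\kappa=O(\e^{-2d})$. Let $\mathrm{opt}$ be its optimum, and put
\[
\Theta=2\rho(V\setminus I)-\prof(F)+a(I_1)+\mathrm{opt}.
\]
The next two lemmas complete the proof of Theorem \ref{approx}.

\begin{lemma}\label{lower}
We have $\psi(I)\le3T+\mathrm{neg}$ and $\Theta\le(1+O(\e))T+\mathrm{neg}$.
\end{lemma}
\begin{proof}
Take the tour of Lemma \ref{list} and unmark the edges owned by light vertices outside $I$. By Lemma \ref{sol}, the result $H$ has value at most $(1+2/L)T+\mathrm{neg}$. Let $F^*$ be its set of marked heavy edges, and let $n_v$ be the number of marked edges owned by $v$. Put
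\[
\Psi=\len(H\setminus F^*)+\sum_{v\in I}(2-n_v)\rho(v).
\]
By $(**)$, the penalties at the two ends of a marked edge meeting $I$ differ by a factor of more than $L$. The smaller ones sum to at most $2\rho(V)/L$. Therefore
\begin{equation}\label{psi}
\Psi\le\val(H)+\mathrm{neg},\qquad 2\rho(V\setminus I)-\prof(F^*)+\Psi\le\val(H)+\mathrm{neg}.
\end{equation}
The marked edges owned by $v\in I$ and the term $(2-n_v)\rho(v)$ together contribute at least $a(v)$ to $\Psi$. So $\psi(I)\le2\Psi+\mathrm{neg}$, which gives the first claim.

Replace $\rho$ by $\psi$ in $\Psi$, and unmark each edge owned by a vertex $v\in I$ that is longer than $\psi(v)/\e$. The resulting quantity is at most $(1+\e)\Psi$, and each $v\in I_1$ still contributes at least $a(v)$ to it.

Let $E$ consist of $F^*$ and the marked edges owned by $I_1$. Delete $E$ from $H$, and add each edge of $\Phi(E)$ once or twice so as to make all degrees even. This is possible, and the result is connected, because $\Phi(E)$ connects the ends of each deleted edge. Take an Euler tour.

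Each remaining marked step $vw$ has its owner $v$ in $I_2$. Reroute it through a contact $w'$ in the same piece as $w$, marking only $vw'$, and use different contacts for the two steps owned by $v$. This adds at most $4\e\psi(I)$ to the length.

Group the marked steps at each vertex by owner. By $(**)$, the weights of different groups differ by a factor of at least $L$. A group of size two at $v$ is owned by $v$. If it is the heaviest there, then $v$ lies on no edge of $E$ and on no other marked step, so it is visited once. Thus Lemma \ref{short} applies. As $\psi\le\rho$, it and \eqref{web} give
\[
\mathrm{opt}+a(I_1)\le(1+O(\e))\Psi+\mathrm{neg}.
\]
Now use \eqref{psi} and Lemma \ref{lp}.
\end{proof}

\begin{lemma}\label{upper}
With probability at least $1-\e$, we can find in polynomial time a marked tour of value at most $\Theta+O(\e)(M+\psi(I))+\mathrm{neg}$.
\end{lemma}
\begin{proof}
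Clearly $\mathrm{opt}\le2M+2\psi(I)$. So Lemma \ref{metric} with $\eta=\e$ gives a skeleton tour of value at most $\mathrm{opt}+O(\e)(M+\psi(I))$.

Let $v\in I_2$ have $\psi(v)<\rho(v)$. Then $v$ has two anchors, and $2a_2(v)\le\psi(v)$. Reroute each unmarked tour step at $v$ through an anchor not yet joined to $v$ by a marked step, and mark the step from $v$ to that anchor. The extra length is at most the skeleton penalty $\psi(v)$ which is saved. The vertices of $I_2$ that still pay a penalty have $\psi=\rho$.

Let $E$ consist of $F$ and the edges from the vertices of $I_1$ to their anchors. Regard each path of $F$ as a single edge between its ends. Do the same for the path formed by each $v\in I_1$ and its anchors, if it has any. Add these edges to the walk, together with a subset of $\Phi(E)$ that makes all degrees even. Take an Euler tour, expand the paths, and mark their edges.

For $v\in I_1$, the length of its anchor edges plus $\rho(v)$ for each missing anchor is $a(v)$. So by \eqref{web}, the walk has value at most $\Theta+O(\e)(M+\psi(I))+\mathrm{neg}$.

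At each vertex, put the edges of $F$ in one group, and group the other marked steps by owner. By $(**)$, the weights of different groups differ by a factor of at least $L$. A pair of edges from $F$, or a pair owned by a vertex of $I_1$, is traversed consecutively. If a pair owned by $v\in I_2$ is the heaviest group at $v$, then $v$ lies on no other marked step, so it is visited once. Lemma \ref{short} finishes the proof.
\end{proof}

\section{The algorithm}
\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Split $G$ into $G_1$ and the reserves, and draw the penalties. Find a marked tour by Theorem \ref{approx}, and repair it by Theorem \ref{fix}. The result has length at most $(1+O(\e))T+\mathrm{neg}$. By Lemma \ref{neg}, if $Q_0$ and then $n$ are large enough, this is $(1+O(\e))T$ with probability $1-O(\e)$. Rescaling $\e$ proves the theorem.

The number of stages in Theorem \ref{fix} is polynomial in the size of the input, and there are $O(n)$ operations in all. Apart from one use of Theorem \ref{bgk}, every step takes time bounded by a function of $d$ and $\e$ times a fixed polynomial. With the scheme of \cite{Go}, the same is true of that step. We may therefore let $\e$ tend to zero sufficiently slowly with $n$, which proves the corollary.
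\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Here $Q=1/p\to\infty$, and we keep $\e$ fixed. Apply the proof of Lemma \ref{list} to the cycles of a shortest 2-factor, and keep only the steps that remain marked. This gives a set $E^*$ of listed edges, of maximum degree at most two, with
\[
2\rho(V)-\prof(E^*)\le(1+2/L)TF+\mathrm{neg}.
\]
Discard the edges owned by light vertices outside $I$. As in \eqref{psi}, Lemmas \ref{lp} and \ref{sol} give
\[
2\rho(V\setminus I)-\prof(F)+a(I)\le(1+2/L)TF+\mathrm{neg}.
\]
Take the paths of $F$ and the anchor paths of all vertices of $I$, each regarded as a single edge. Add each edge of a minimum spanning tree of $V$ once or twice, so as to make all degrees even. As in Lemma \ref{upper}, an Euler tour can be shortcut to a marked tour of value at most $(1+2/L)TF+2M+\mathrm{neg}$. Theorem \ref{fix} and Lemma \ref{neg} complete the proof.
\end{proof}

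\section{Further questions}
Our constant $Q_0$ is enormous, and we have made no attempt to make the algorithm fast.
\begin{q}
For points in $\mathbb R^d$, is there a scheme whose running time is nearly linear in the number of edges of $G$, with a moderate dependence on $\e$?
\end{q}

Without a bound on the dimension, the case $p=1$ is the general metric problem, which has no approximation scheme unless $\mathrm P=\mathrm{NP}$. This is no obstacle to the structural statement.
\begin{q}
Does Theorem \ref{factor} hold in every metric space?
\end{q}

Finally, our repairs reverse parts of the tour.
\begin{q}
Does Theorem \ref{main} hold when each \emph{ordered} pair is traversable independently with probability $p$?
\end{q}

\end{document}
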